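# Finite temperature dynamic structure function of the interacting Bose gas at high momentum transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high momentum transfer response of a Bose system whose pair potential has an $r^{-\alpha}$ core with $\alpha>9$, Lennard–Jones included, is derived from the many-body Hamiltonian at arbitrary temperature and density. The error bounds hold in the mean over the momentum transfer and are uniform in the volume. The coherent part vanishes and the response scales to the Impulse Approximation (IA). The leading correction is of order $q^{-2/(\alpha-1)}$ rather than $1/q$, and its fixed phase allows it to be removed without a model of the fluid. Finally, for all but countably many values of the chemical potential, the condensate peak is proved to become a shifted Lorentzian whose weight is the condensate fraction. Its width and shift are given in closed form.

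---

Measurements of the condensate fraction $n_0$ of liquid $^4$He rest on the proposal of Hohenberg and Platzman that, at high momentum transfer, the dynamic structure function $S(q,\omega)$ contains a narrow peak of weight $n_0$ [1,2]. For the free Bose gas this can be checked exactly. Mazzanti and Polls [3] obtained its finite temperature response and showed that the coherent part dies out, that the response scales in the West variable [4], and that the condensate gives a delta peak.

With interactions, the standard tool is a formal series in $1/q$ [5], which is not suited to a singular core. The core has been treated by truncated cumulant expansions and related approximations [6–8], and a numerical study found only small deviations from a $1/q$ approach to scaling [9]. For hard spheres, geometrical optics leads to a limit different from the IA, and to a Lorentzian peak if the spectators are taken to be uncorrelated [10]. Zero-range forces have been analyzed with the operator product expansion [11]. To our knowledge, none of these treatments controls its error in the thermodynamic limit.

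In this work the scaling law of Ref. [3] is proved for strongly interacting bosons, together with its leading correction and the limiting shape of the condensate peak. The eikonal ansatz we use goes back to Ref. [6], and a Lorentzian broadening was first suggested in Ref. [1]. Our contribution is to control the eikonal ansatz over a full mean free path and to evaluate it in the exact equilibrium state, with no factorization of density matrices.

We set $\hbar=2m=k_B=1$. The pair potential $v$ is real and even and satisfies

$$
\big|v(x)-c|x|^{-\alpha}\big|\le C|x|^{-\alpha/2}\quad(|x|\le1),\qquad |v(x)|\le C|x|^{-4}\quad(|x|\ge1),\tag{1}
$$

with $c>0$ and $\alpha>9$. The bosons move in a periodic cube of volume $\Omega=L^3$, and $H=\sum_jp_j^2+\sum_{i<j}v(x_i-x_j)$ is defined as a form sum, with $v$ periodized. Let $\psi_n$ be its symmetric eigenfunctions and $w_n=e^{-(E_n-\mu N)/T}/\mathcal Z$ their Grand Canonical weights at $T>0$. With $\rho_q=\sum_je^{iq\cdot x_j}$ and mean particle number $\bar N=\rho\Omega$,

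$$
S(q,\omega)=\frac1{\bar N}\sum_{n,m}w_n|(\psi_m,\rho_q\psi_n)|^2\,\delta(E_m-E_n-\omega).\tag{2}
$$

It is convenient to collect the eigenfunctions in one vector $\Psi=(\psi_n)$. From now on configuration integrals, norms and scalar products include the sum $\sum_nw_n$, and $H-E$ acts on the $n$th component as $H-E_n$. The Compton profile is $J(q,Y)=2|q|S(q,\omega)$, where $Y=(\omega-q^2)/2|q|$. Its Fourier transform is

$$
F(q,s)=\int dY\,e^{-isY}J(q,Y)=\frac1{\bar N}\sum_{i,j}\big(e^{iq\cdot x_i}\Psi,\,e^{-is\hat Y}e^{iq\cdot x_j}\Psi\big),\qquad \hat Y=\frac{H-E-q^2}{2|q|}.\tag{3}
$$

The terms $i=j$ form the incoherent part $F_{inc}$ and the others form the coherent part $F_{coh}$.

Since the system may be a crystal with Bragg peaks, errors are measured in the mean. For a large $Q$ and a unit vector $e$, let $\langle\cdot\rangle_q$ be the average over the allowed wave vectors with $|q-Qe|\le1$, and let $\langle\cdot\rangle_e$ be the average over $e$. An overbar denotes both averages.

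The core enters through a length $b$ and a complex area $\sigma$,

$$
b^{\alpha-1}=\frac{c}{2Q}\,\frac{\sqrt\pi\,\Gamma(\frac{\alpha-1}2)}{\Gamma(\frac\alpha2)},\qquad
\sigma=\int d^2y\,\big[1-e^{-i(b/|y|)^{\alpha-1}}\big]=\pi b^2\,\Gamma\Big(\frac{\alpha-3}{\alpha-1}\Big)e^{i\pi/(\alpha-1)}.\tag{4}
$$

Here $2\,\mathrm{Re}\,\sigma$ is the known high energy cross section of the core [12]. The state enters through

$$
\rho_1(x)=\frac1\rho\langle a^\dagger(x)a(0)\rangle,\qquad G(se)=\frac1\rho\int_0^sdz\,\langle a^\dagger(se)a^\dagger(ze)a(ze)a(0)\rangle ,\tag{5}
$$

both of which are real. The IA corresponds to $F=\rho_1(se)$.

We prove three statements. Fix any $\xi,s_0>0$, and let $Q$ be large and $L\ge10(1+s)$. Constants $C$ may depend on $v,T,\mu,\xi,s_0$ and on a positive lower bound for $\rho$, but never on $L$, $Q$ or $s$. First,

$$
\overline{|F_{coh}(q,s)|}\le C(1+s)\,b^{2+\frac{\alpha-9}{\alpha+1}},\qquad 0\le s\le\xi/b^2 .\tag{6}
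$$

Second, with $\gamma=\min\{\frac{\alpha-9}{\alpha+1},\frac19\}$,

$$
\overline{\big|F(q,s)-\rho_1(se)+\sigma\,G(se)\big|}\le C\,b^{2+\gamma},\qquad 0\le s\le s_0 .\tag{7}
$$

Third, suppose that the infinite volume pressure $\mathcal P(\mu)$ is differentiable at the given $\mu$, with $\mathcal P'(\mu)>0$. By convexity, differentiability fails for at most countably many $\mu$, those where the density jumps. Then

$$
\lim_{Q\to\infty}\ \sup_{0\le s\le\xi/b^2}\ \limsup_{L\to\infty}\ \overline{\big|F(q,s)-\rho_1(se)\,e^{-\rho\sigma s}\big|}=0 .\tag{8}
$$

The modulus is inside the averages, so these statements describe all but a vanishing fraction of the individual wave vectors.

The derivation begins with local bounds on the equilibrium state, of the type known as superstability estimates [13]. Let $\theta$ be a smooth nonincreasing function equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Define the core $u(x)=c|x|^{-\alpha}\theta(|x|)$, and write $V_j=\sum_{i\ne j}v(x_i-x_j)$ and $U_j=\sum_{i\ne j}u(x_i-x_j)$. Eq. (1) gives

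$$
v(x)\ge \tfrac12u(x)-\frac{C}{(1+|x|)^4},\qquad |v(x)-u(x)|\le\frac{Cr^{-\alpha/2}}{(1+|x|)^4}\quad\text{for }|x|\ge r,\ \ 0<r\le1 .\tag{9}
$$

Among $k\ge2$ particles in a unit ball, two are closer than $Ck^{-1/3}$, so their core energy is at least $k^3/C-C$. If the box is divided into cells of about unit size with occupations $k_a$, the negative term in Eq. (9) costs at most $C\sum_ak_a^2$. The potential energy therefore exceeds $\sum_a(k_a^3/C-C)$. In particular the pressure is bounded and all moments of $N$ are finite.

Let $\nu(x)$ be one plus the number of particles within unit distance of $x$, and put $M_k=\langle\nu(0)^k\rangle$. By Hölder's inequality and translation invariance, the mean of any product of $k$ factors $\nu$ is at most $M_k$. We claim that, uniformly in $x$, $y$ and $L$,

$$
M_k\le C_k,\qquad I_k\equiv\int\nu(y)^k\sum_{j:\,|x_j-x|\le1}\big(|\nabla_j\Psi|^2+U_j|\Psi|^2\big)\le C_k .\tag{10}
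$$

To see this, take $W=\tilde\nu^{k/2}\theta(|x_1-x|)$ with $\tilde\nu=1+\sum_i\theta(|x_i-y|)^2$. The full gradient obeys $|\nabla W|^2\le C\tilde\nu^k$ and vanishes for $|x_1-x|>2$. Put $H'=\frac12p_1^2+H_{N-1}$, where $H_{N-1}$ acts on the other bosons. The eigenvalue equation gives

$$
\tfrac12\|\nabla_1(W\psi_n)\|^2+(W\psi_n,V_1W\psi_n)=\|(\nabla W)\psi_n\|^2+\big(W\psi_n,(E_n-H')W\psi_n\big).
$$

We multiply by $Nw_n$, sum over $n$, and use $E_n-H'\le\mu+Te^{(E_n-\mu-H')/T}$. The right hand side is then at most

$$
CM_{k+1}+\frac T{\mathcal Z}\sum_N\mathrm{Tr}\big[e^{-(H'-\mu(N-1))/T}\,NW\mathcal S_NW\big],
$$

where $\mathcal S_N$ is the symmetrizer and the trace runs over functions symmetric in $x_2,\dots,x_N$.

For such a function $f$, the vector $N\mathcal S_NWf$ is a sum of $N$ transposed copies of $Wf$. At most $\nu'$ of them are nonzero at any point, where $\nu'$ counts the particles within distance 2 of $x$. The Schwarz inequality thus gives $NW\mathcal S_NW\le\nu'W^2$. The diagonal of $e^{-p_1^2/2T}$ is bounded, so the trace term is also at most $CM_{k+1}$.

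On the left hand side, the negative term in Eq. (9) costs at most $CM_{k+2}$. Hence $I_k\le CM_{k+2}$. Taking $y=x$ and using the cubic lower bound on the core energy,

$$
M_{k+3}\le CM_{k+2}\le CM_{k+3}^{(k+2)/(k+3)},
$$

which proves Eq. (10).

Now let $\nu_j(a)$ be one plus the number of particles $i\ne j$ with $|x_i-x_j-a|\le3$. Localizing $x_j$ in a unit ball, applying Eq. (10) and integrating over the center of the ball, one finds for arbitrary $a_0,\dots,a_k$

$$
\sum_j\int\nu_j(a_1)\cdots\nu_j(a_k)\Big[(1+U_j)|\Psi|^2+\sum_{i:\,|x_i-x_j-a_0|\le3}|\nabla_i\Psi|^2\Big]\le C_k\Omega .\tag{11}
$$

The second ingredient takes the place of any assumption on the decay of correlations. For $q$-independent vectors $f_j$, write $\rho_q[f]=\sum_je^{iq\cdot x_j}f_j$. Then

$$
\big\langle\|\rho_q[f]\|^2\big\rangle_q\le C\sum_j\big(f_j,\nu_j(0)f_j\big),\tag{12}
$$

whatever the center $q_0$ of the averaging ball. This is a form of Gallagher's large sieve inequality [14]. For the proof, take a smooth even $\zeta\ge0$ of unit integral supported in $|x|\le\frac12$, and set $\zeta_0(x)=e^{-iq_0\cdot x}\zeta(x)$. At fixed particle positions, Parseval's identity gives

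$$
\sum_q|\hat\zeta(q-q_0)|^2|\rho_q[f]|^2=\Omega\int d^3y\,\Big|\sum_j\zeta_0(y-x_j)f_j\Big|^2\le C\Omega\sum_j\nu_j(0)|f_j|^2 .
$$

Eq. (12) follows because $\hat\zeta(q-q_0)\ge\cos\frac12$ on the averaging ball, which contains at least $\Omega/C$ wave vectors.

We can now follow the recoiling atom. Let $s$ have either sign, with $|s|\le\xi/b^2$, and let $d(y)$ be the distance from $y$ to the segment $[0,se]$. Define

$$
r=b^{(3\alpha-7)/(2\alpha+2)}\le b,\qquad A=b^{\alpha-1}r^{-\alpha}\ge1/r .
$$

Since $1/Q$ is proportional to $b^{\alpha-1}$, these choices give

$$
r^2=b^{2+\frac{\alpha-9}{\alpha+1}},\qquad \frac{(1+|s|)^2A^2+r^{-\alpha/2}}{Q}\le Cr^2 .\tag{13}
$$

The condition $\alpha>9$ is what makes $r\ll b$. For $z$ between 0 and $s$ put

$$
\chi(y)=1-\theta\Big(\frac{d(y)}r\Big),\qquad \phi_z(y)=\frac1{2Q}\int_0^zu(y-z'e)\,dz',\qquad Z_j(z)=\prod_{i\ne j}(\chi e^{-i\phi_z})(x_i-x_j).
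$$

The factor $X_j=Z_j(0)$ removes the configurations that have a spectator within distance $r$ of the path.

With the translation $\tau_j(z)=e^{-ize\cdot p_j}$ and $(H-E)\Psi=0$, direct differentiation yields

$$
(\hat Y-i\partial_z)\,\rho_q[\tau(z)Z(z)\Psi]=\rho_q[\tau(z)R(z)],
$$

$$
\begin{aligned}
R_j={}&\frac1{2|q|}\Big\{-(\Delta Z_j)\Psi-2\nabla Z_j\cdot\nabla\Psi+\Big[\sum_{i\ne j}(v-u)(x_i-x_j-ze)-V_j\Big]Z_j\Psi\Big\}\\
&+\Big(\frac q{|q|}-e\Big)\cdot p_j(Z_j\Psi)+\Big(\frac1{2|q|}-\frac1{2Q}\Big)\sum_{i\ne j}u(x_i-x_j-ze)\,Z_j\Psi ,
\end{aligned}
$$

where $\nabla$ and $\Delta$ act on all coordinates. The vector $\tau_jZ_j\psi_n$ lies in the domain of $H$, because $Z_j$ has bounded first and second derivatives and the translation changes the potential by a bounded amount near its support.

Each factor of $Z_j$ equals 1 for $d\ge2$, and its first and second derivatives are bounded by $CA$ and $CA^2$. Let $m_j$ be the number of particles in the tube $d(x_i-x_j)\le2$, including $j$ itself. On the support of $Z_j$ one has $U_j^2\le Cr^{-\alpha}\nu_j(0)U_j$. Together with Eq. (9), this shows that $R_j$ is a combination of five $q$-independent vectors with coefficients $O(1/Q)$, each vector being bounded pointwise by a constant times

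$$
m_j^2A^2|\Psi|+m_jA\sum_{i\in\rm tube}|\nabla_i\Psi|+r^{-\alpha/2}\Big[\sqrt{\nu_j(0)U_j}+\sum_{l\in\mathbb Z^3}\frac{\nu_j(l)+\nu_j(l+ze)}{(1+|l|)^4}\Big]|\Psi| .
$$

The tube is covered by $C(1+|s|)$ balls of radius 3, and $\tau_j^{-1}\nu_j(0)\tau_j=\nu_j(ze)$. Eqs. (11)–(13) and the triangle inequality therefore give $\langle\|\rho_q[\tau R]\|^2\rangle_q\le C\bar Nr^4$. By Duhamel's formula,

$$
\Big\langle\big\|e^{-is\hat Y}\rho_q[X\Psi]-\rho_q[\tau(s)Z(s)\Psi]\big\|^2\Big\rangle_q^{1/2}\le C\bar N^{1/2}|s|\,r^2 .\tag{14}
$$

From here on $s\ge0$, and $X'_j$, $Z'_j$ denote the factors built with $-s$.

The removed configurations are rare. The fraction of directions $e$ for which $d(y)\le2r$ is at most $Cr^2/|y|^2$, and it vanishes for $|y|>s+2$. Thus

$$
\langle1-X_j\rangle_e\le Cr^2\Big[U_j+\sum_{l\in\mathbb Z^3,\,|l|\le s+3}\frac{\nu_j(l)}{(1+|l|)^2}\Big],
$$

and Eq. (11) gives

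$$
\Big\langle\sum_j\int\nu_j(0)\,(2-X_j-X'_j)\,|\Psi|^2\Big\rangle_e\le C\bar N(1+s)r^2 .\tag{15}
$$

The interference between different atoms is small as well. Let $D_i=e^{iq\cdot x_i}h_i$, with $h_i=1$ or $h_i=1-X_i$. Let $B_j$ be $e^{iq\cdot x_j}\tau_j(s)Z_j(s)$ or its counterpart for $-s$, and write $\hat p_i=e\cdot p_i$. An integration by parts gives

$$
(e\cdot q)(D_i\Psi,B_j\Psi)=(B_j^\dagger\Psi,D_i^\dagger\hat p_i\Psi)-\big(e^{iq\cdot x_i}\hat p_i(h_i\Psi),B_j\Psi\big)+\big(\Psi,[D_i^\dagger\hat p_i,B_j]\Psi\big).
$$

Summed over all $i$ and $j$, the first two terms are, up to a phase, scalar products of vectors of the form $\rho_{\pm q}[f]$. By Eqs. (11) and (12) their mean modulus is at most $C\bar N(1+s)A$. Their parts with $i=j$ obey the same bound by Eq. (11).

For $i\ne j$ the commutator equals $e^{iq\cdot(x_j-x_i)}\tau_j(\pm s)(c_1\hat p_i+c_2)$. The functions $c_1$ and $c_2$ satisfy $|c_1|\le1$ and $|c_2|\le CA$, and they vanish unless $x_i-x_j$ is within distance 2 of $[-2se,2se]$. Eq. (11) bounds the sum of these terms by $C\bar N(1+s)A$ too. Since $e\cdot q\ge Q-1$,

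$$
\Big\langle\Big|\sum_{i\ne j}(D_i\Psi,B_j\Psi)\Big|\Big\rangle_q\le C\bar N(1+s)\frac AQ\le C\bar N(1+s)r^2 .\tag{16}
$$

These estimates are combined through the identity

$$
\begin{aligned}
\bar NF={}&\big(\rho_q\Psi,e^{-is\hat Y}\rho_q[X\Psi]\big)+\big(e^{is\hat Y}\rho_q[X'\Psi],\rho_q[(1-X)\Psi]\big)\\
&+\big(\rho_q[(1-X')\Psi],e^{-is\hat Y}\rho_q[(1-X)\Psi]\big).
\end{aligned}
$$

The last term is bounded by Eqs. (12) and (15). In the first two we insert Eq. (14) and discard $i\ne j$ by Eq. (16). What remains of the second term is at most

$$
\sum_j\int|\tau_j(-s)\Psi|\,(1-X_j)\,|\Psi|\le\frac12\sum_j\int(2-X_j-X_j')|\Psi|^2,
$$

because $X'_j=\tau_j(s)X_j\tau_j(-s)$. Only the diagonal part of the first term survives, and so

$$
\overline{|F-K|}\le C(1+s)r^2,\qquad K=\mathcal E\Big[\prod_it(y_i)\Big],\qquad t=\chi e^{-i\phi_s}.\tag{17}
$$

Here $\mathcal E[O]=\bar N^{-1}\sum_j(\tau_j(-s)\Psi,O\Psi)$ for any function $O$ of the relative positions $y_i=x_i-x_j$, $i\ne j$. Notice that $\mathcal E[1]=\rho_1(se)$. The same steps applied to each $j$ separately, where Eqs. (12) and (16) are not needed, give Eq. (17) for $F_{inc}$. Subtracting the two estimates proves Eq. (6).

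It remains to evaluate the static quantity $K$, which involves density matrices of all orders. For each $y$ define the vector

$$
\Phi(y)=\big[N(N-1)/\bar N\big]^{1/2}\,\Psi(x_1,x_1+y,x_3,\dots),
$$

regarded as a function of $x_1,x_3,\dots$. Let $g(R)$ and $g_1(R)$ be the averages of $\|\Phi(y)\|^2$ and $\|\nabla_y\Phi(y)\|^2$ over the sphere $|y|=R$. Eq. (11) implies

$$
\int_0^1(R^{2-\alpha}g+R^2g_1)\,dR\le C,\qquad \int_a^{a+1}(g+g_1)\,dR\le C\quad(a\ge1).\tag{18}
$$

Since $|g'|\le2\sqrt{gg_1}$, which is bounded by both $R^{-2}g+R^2g_1$ and $g+g_1$, it follows that $g\le C$.

The idea is to spread the effect of each spectator over a tube much wider than $b$. Write $y=ze+y_\perp$, and choose $\delta$ with $b\le\delta\le\frac14$; constants $C$ will not depend on $\delta$. Let $\mathcal C$ be the cylinder $0\le z\le s$, $|y_\perp|\le\delta$. Put $\tilde t=e^{-\sigma/\pi\delta^2}$ in $\mathcal C$ and $\tilde t=1$ outside it, so that $|\tilde t|\le1$.

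Let $\Theta(z)$ be any family of contractions, possibly depending on $e$, and set $\Xi(y)=(\Phi(y-se),\Theta(z)\Phi(y))$. We claim that for both $h=t$ and $h=\tilde t$,

$$
\Big\langle\Big|\int d^3y\,(1-h)\,\Xi-\sigma\int_0^s\Xi(ze)\,dz\Big|\Big\rangle_e\le C\epsilon,\qquad \epsilon=(1+s)\Big(b^2\delta^{1/3}+\frac{b^4}{\delta^2}+r^2\Big).\tag{19}
$$

Both functions are axially symmetric, so the average may be taken over all rotations of the frame attached to $e$. Under this average $|\Xi|$ is at most $C$, and $|\nabla_\perp\Xi|$ is at most $C+g_1(|y|)+g_1(|y-se|)$. Moreover $|1-t|\le C\min\{1,(b/d)^{\alpha-1}\}$, and $\int|1-h|\,d^2y_\perp\le Cb^2$ for every $z$. With $\lambda=\delta^{1/3}$ we distinguish three regions.

The region $d>\delta$ contributes at most $C(1+s)b^2(b/\delta)^{\alpha-3}$. The ends, where $d\le\delta$ and $z\notin[\lambda,s-\lambda]$, contribute at most $Cb^2\lambda$ to either integral.

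In the remaining region we replace $\Xi(y)$ by $\Xi(ze)$, integrating $\nabla_\perp\Xi$ along the transverse ray. This is justified by smooth approximation, since $\Phi$ is locally in the Sobolev space $H^1$. At fixed $y_\perp$, both $|y|$ and $|y-se|$ vary with $z$ at a rate of at least $1/\sqrt2$. By Eq. (18) the replacement therefore costs at most $Cb^2\delta(\lambda^{-2}+s)$. Finally, in this region

$$
\int_{|y_\perp|\le\delta}(1-h)\,d^2y_\perp=\sigma+O\big(b^4/\delta^2+r^2\big).
$$

For $\tilde t$ this follows by expanding the exponential. For $t$, the phase $\phi_s$ differs from $(b/|y_\perp|)^{\alpha-1}$ by at most $C(b/\lambda)^{\alpha-1}$, the cutoff $\chi$ affects an area $4\pi r^2$, and the part of the integral (4) with $|y_\perp|>\delta$ is $O(b^2(b/\delta)^{\alpha-3})$. This proves Eq. (19).

We now exchange $t$ for $\tilde t$ one spectator at a time, as in Lindeberg's proof of the central limit theorem [15]. Ordering the spectators by $z_i=e\cdot y_i$,

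$$
\prod_it(y_i)-\prod_i\tilde t(y_i)=\sum_i(t-\tilde t)(y_i)\prod_{z_k<z_i}\tilde t(y_k)\prod_{z_k>z_i}t(y_k).
$$

The two products on the right have modulus at most 1 and depend on $y_i$ only through $z_i$. Applying $\mathcal E$ therefore gives $\int d^3y\,(t-\tilde t)\,\Xi$, where $\Theta(z)$ consists of these products followed by the shift of $x_1$. The axial integrals in Eq. (19) cancel, and

$$
\Big\langle\big|K-\mathcal E\big[e^{-\sigma\mathcal N/\pi\delta^2}\big]\big|\Big\rangle_e\le C\epsilon ,\tag{20}
$$

where $\mathcal N$ is the number of spectators in $\mathcal C$.

For $s\le s_0$ we use

$$
e^{-\sigma\mathcal N/\pi\delta^2}=1-\sum_i\big(1-\tilde t(y_i)\big)+O(\mathcal N^2b^4/\delta^4).
$$

The remainder contributes $O(b^4/\delta^4)$ by Eq. (11). The sum contributes $\sigma G(se)+O(\epsilon)$ by Eq. (19), with $\Theta$ equal to the shift alone. The choice $\delta=b^{1/3}$, together with Eqs. (17) and (20), proves Eq. (7).

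When $s$ is of order $1/b^2$, one must instead know that $\mathcal N$ is close to $\rho|\mathcal C|$. Let $\Sigma$ be the measure that gives weight $\Omega^{-2}(\langle|\rho_k|^2\rangle-|\langle\rho_k\rangle|^2)$ to each allowed wave vector $k$. Then $\mathrm{Var}\sum_if(x_i)=\int|\hat f|^2d\Sigma$. By Eq. (12), every unit ball has $\Sigma$-measure at most $C$. We show that differentiability of the pressure implies

$$
\lim_{\ell\to\infty}\limsup_{L\to\infty}\Sigma(|k|\le1/\ell)=0 .\tag{21}
$$

Let $\mathcal P_L$ be the pressure in the periodic box, and $\mathcal P^D_\ell$ the pressure in a Dirichlet cube of side $\ell$. Both are bounded, as noted after Eq. (9), and by convexity so are the corresponding densities. Fill the box with independent Dirichlet equilibrium states separated by corridors of width $\ell^{7/8}$. Their mutual interaction is $O(\ell^{6-7/2})=o(\ell^3)$ per cube. The Gibbs variational principle then gives $\liminf\mathcal P_L\ge\limsup\mathcal P^D_\ell$.

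For the opposite inequality we localize in Fock space [16]. Adjust $\ell$ by $o(1)$ so that it divides $L$. Take a partition of unity $\sum_a\vartheta_a^2=1$ made of translates of one function $\vartheta$ with bounded gradient, equal to 1 on a cube of side $\ell-2$ and supported in a cube of side $\ell+2$. The isometry $f\mapsto(\vartheta_af)_a$ maps the equilibrium state to a state on the tensor product of the Fock spaces of the cubes. Its marginals are copies of one state $\Gamma_\ell$, whose reduced density matrices are the original ones multiplied by $\vartheta$ in each argument.

By subadditivity, the entropies of the marginals add up to at least the original entropy. Their kinetic energies exceed the original one by $O(\Omega/\ell)$. In the potential energy, pairs at separation $y$ lose a fraction at most $\min\{1,C(1+|y|)/\ell\}$ of their weight, which by Eqs. (1) and (11) changes it by $O(\Omega\ln\ell/\ell)$. The grand potential of $\Gamma_\ell$ is therefore at most $-\ell^3\mathcal P_L+C\ell^2\ln\ell$. Hence $\limsup\mathcal P_L\le\liminf\mathcal P^D_\ell$, and both pressures converge to the same convex function $\mathcal P$. Where it is differentiable, $\rho\to\mathcal P'(\mu)$.

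Next, use $\Gamma_\ell$ as a trial state for the Dirichlet operator $H-\mu N-\eta|N-\rho\ell^3|$, with $\eta>0$. This gives

$$
\limsup_{\ell}\limsup_L\big\langle|N/\ell^3-\rho|\big\rangle_{\Gamma_\ell}\le\max_\pm\frac{\mathcal P(\mu\pm\eta)-\mathcal P(\mu)\mp\eta\mathcal P'(\mu)}\eta ,
$$

which tends to zero with $\eta$. The third moment of $N/\ell^3$ is bounded by Eq. (10), so the variance of $N$ in $\Gamma_\ell$ is $o(\ell^6)$. That variance equals $\mathrm{Var}\sum_i\vartheta^2(x_i)+\rho\int(\vartheta^2-\vartheta^4)$, which is at least $\ell^6\,\Sigma(|k|\le1/\ell)/C$. This proves Eq. (21).

Consider now a cylinder of fixed radius $\delta$ and length $s\ge\frac12$. The squared Fourier transform of its normalized indicator has three properties:

- It never exceeds 1.
- Its average over $e$ is at most $C/(s|k|)$.
- It is bounded by the integrable function $C_\delta(1+|k\cdot e|)^{-2}(1+|k_\perp|)^{-3}$.

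Use the first property with Eq. (21) at small $k$, the second at intermediate $k$, and the third at large $k$. It follows that the variance of the density in the cylinder, averaged over $e$, vanishes when $L\to\infty$ and then $s\to\infty$.

In Eq. (20), however, the cylinder is attached to particle $j$. Let $\mathcal C^\pm$ be obtained by moving the faces of $\mathcal C$ outwards or inwards by $\delta^2$. For $|x-x_j|\le\delta^2$ one has $x+\mathcal C^-\subset x_j+\mathcal C\subset x+\mathcal C^+$. Averaging over such $x$ and using the Schwarz inequality with Eq. (10), one finds for $s\ge1$

$$
\beta(s)\equiv\Big\langle\frac1{\bar N}\sum_j\int\Big|\frac{\mathcal N}{|\mathcal C|}-\rho\Big||\Psi|^2\Big\rangle_e\le C\delta+\frac1{|\mathcal C|}\Big[1+\frac C{\delta^6}\sum_\pm\big\langle\mathrm{Var}\,N(\mathcal C^\pm)\big\rangle_e^{1/2}\Big],
$$

where $N(\mathcal C^\pm)$ counts the particles in a fixed cylinder. Therefore

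$$
\limsup_{s\to\infty}\limsup_{L\to\infty}\beta(s)\le C\delta .\tag{22}
$$

Seen from the end point $x_j+se$, the cylinder $\mathcal C$ is the one with direction $-e$. Since $\mathrm{Re}\,\sigma>0$, the inequality $2|\Psi||\tau_j(-s)\Psi|\le|\Psi|^2+|\tau_j(-s)\Psi|^2$ gives

$$
\big\langle\big|\mathcal E[e^{-\sigma\mathcal N/\pi\delta^2}]-\rho_1(se)e^{-\rho\sigma s}\big|\big\rangle_e\le|\sigma|\,s\,\beta(s).
$$

On any bounded range of $s$ the right hand side is $O(b^2/\delta^2)$, while for large $s$ Eq. (22) applies. With Eqs. (17) and (20), the upper limit as $Q\to\infty$ in Eq. (8) is thus at most $C\delta^{1/3}$. As $\delta$ is arbitrary, Eq. (8) is proved.

The same estimates show that the correction in Eq. (7) is really present in a condensed phase. Divide Eq. (19) for $\tilde t$ by $\sigma$ and let $b\to0$. This gives $\langle|G(se)/s-\rho\rho_1(se)|\rangle_e\le C\delta^{1/3}+\beta(s)$ for $s\ge1$.

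Take any sequence $L\to\infty$ along which the momentum distribution converges; such sequences exist because the kinetic energy per particle is bounded. Let $n_0$ be the weight of the limit at $k=0$, so that $\langle\rho_1(se)\rangle_e\to n_0$ as $s\to\infty$. Under the conditions of Eq. (8), we obtain $\langle G(se)\rangle_e/s\to\rho n_0$, with the limit $L\to\infty$ taken first. If $n_0>0$, the deviation from the IA at any sufficiently large fixed $s$ is therefore exactly of order $Q^{-2/(\alpha-1)}$, and no expansion in integer powers of $1/q$ exists.

This slow correction is not revealed by the lowest order sum rules, which fix the first derivatives of $F_{inc}$ at $s=0$. Indeed, for $s\le1$ Eq. (18) gives

$$
\langle|G(se)|\rangle_e\le\int_0^sg\,dR\le Cs^{\alpha-2}.
$$

The correction can nevertheless be eliminated. Since $\rho_1$ and $G$ are real and the phase of $\sigma$ depends only on $\alpha$, Eq. (7) implies, in the mean,

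$$
\rho_1(se)=\mathrm{Re}\,F(q,s)-\cot\Big(\frac\pi{\alpha-1}\Big)\,\mathrm{Im}\,F(q,s)+O(b^{2+\gamma}).\tag{23}
$$

The odd part of a single Compton profile thus determines the leading distortion of its even part. Neither the two-body density matrix nor the strength of the potential is required.

Finally, Eq. (8) yields a second scaling law, valid inside the condensate peak. The averaged profile $\overline{J(q,Y)}$ has bounded mass and second moment. This follows from Eqs. (11) and (12), since $\hat Y\rho_q\Psi=\rho_q[q\cdot p\,\Psi]/|q|$. Let $J_Q$ be any of its weak limits along the above sequence of volumes, let $F_Q$ be the Fourier transform of $J_Q$, and define

$$
w+iY_0=\rho\sigma=\pi\rho\,b^2\,\Gamma\Big(\frac{\alpha-3}{\alpha-1}\Big)e^{i\pi/(\alpha-1)}.\tag{24}
$$

The function $e^{i\kappa Y_0/w}F_Q(\kappa/w)$ is uniformly bounded. By Eq. (8) and $F_Q(-s)=F_Q(s)^*$, it tends to $n_0e^{-|\kappa|}$ for every $\kappa\ne0$.

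Dominated convergence then identifies the limit of $J_Q$, in the variable $(Y-Y_0)/w$, on test functions with integrable Fourier transform. These are dense among the continuous functions vanishing at infinity, and the limit has no atoms. Hence, for all finite $a_1<a_2$,

$$
\lim_{Q\to\infty}\int_{Y_0+a_1w}^{Y_0+a_2w}J_Q(Y)\,dY=\frac{n_0}\pi\int_{a_1}^{a_2}\frac{dx}{1+x^2}.\tag{25}
$$

The delta peak of the free gas is thus replaced by a Lorentzian of weight $n_0$, half width $w$ and center $Y_0=w\tan[\pi/(\alpha-1)]$. The same ratio of shift to width is known from the impact theory of spectral lines in dilute gases [17]. Here it holds at any density, and the temperature enters only through $\rho$ and $n_0$. For the Lennard–Jones potential $w\propto Q^{-2/11}$, the half width in energy grows as $Q^{9/11}$, and $Y_0/w=\tan(\pi/11)$. Eq. (25) describes only the window $|Y|=O(b^2)$, so the infinite second moment of a Lorentzian does not conflict with the sum rules.

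In summary, the decay of the coherent response and West scaling have been extended from the free Bose gas to Bose systems with an inverse power core, at any temperature and density and uniformly in the volume. The leading correction to the IA is given by Eq. (7) and is removed by Eq. (23). Away from density jumps, the condensate peak has the exact limiting shape (25), so its weight measures $n_0$ whenever a condensate is present; the existence of the condensate is not addressed here. Hard spheres and exponents $\alpha\le9$ are not covered. The results are asymptotic, and since $b$ decreases slowly with $Q$, no numerical accuracy is claimed at the momentum transfers of present helium experiments.
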